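\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ball}{\overline{\mathbb{B}}_d}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Wmin}{\mathcal{W}^{\mathrm{min}}}
\newcommand{\Wmax}{\mathcal{W}^{\mathrm{max}}}

\begin{document}

\title[Affine weights and matrix convex sets]{Affine weights, dilations, and inclusions of matrix convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

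\begin{abstract}
Davidson, Dor-On, Shalit and Solel gave symmetry conditions on the first level of a matrix convex set $\cS$ in $d$ variables under which $\cS_1\subseteq\cT_1$ forces $\cS\subseteq C\cT$, with the sharp constant $C=d$ in the principal cases.
We give a short proof of their theorem in full generality.
It consists of writing a point of $\cS_1$ as a convex combination whose weights are affine functions of the point, and then substituting matrices into the weights.
The only tool from operator theory is the square root of a positive matrix.

For polytopes generated by isometric tight frames, the proof shows that vertex reflexivity can be weakened to the vanishing of the sum of the frame.
Combined with John's theorem, it gives the constant $d$ for a suitable translate of every convex body.
\end{abstract}

\maketitle

\section{Introduction}

This note grew out of the paper \cite{DDSS} of Davidson, Dor-On, Shalit and Solel.
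Building on work of Helton, Klep, McCullough and Schweighofer \cite{HKMS}, they used commuting dilations to study the following question.

\begin{problem}
Let $\cS$ be a matrix convex set of self-adjoint $d$-tuples.
For which constants $C$ does every matrix convex set $\cT$ satisfy
\begin{equation}\label{eq:main}
\cS_1\subseteq\cT_1\ \Longrightarrow\ \cS\subseteq C\cT\ ?
\end{equation}
\end{problem}

Their main result answers it in three parts; see \cite[Theorems 7.7 and 7.16, Corollary 7.17, Example 7.24, Proposition 8.1 and Theorem 8.5]{DDSS}.
\begin{enumerate}
\item[(A)] Suppose that $I_d$ is a convex combination of real rank one matrices $\lambda^{(m)}$ with $\lambda^{(m)}\cS_1\subseteq C\cS_1$.
Then \eqref{eq:main} holds, and each tuple in $\cS$ has a commuting dilation in $C\cS$.
\item[(B)] The constant $C=d$ works if $\cS_1$ is invariant under the projections onto the vectors of an isometric tight frame (an orthonormal basis, for instance).
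It also works if $\cS_1$ is the convex hull of a vertex reflexive isometric tight frame.
\item[(C)] No smaller constant works in (B), even if $\cS$ and $\cT$ are free spectrahedra and $\cS_1$ is the Euclidean ball.
\end{enumerate}

Our purpose is to prove all of this from the definitions.
We look for an identity in $\bR^d$ of the form
\begin{equation}\label{eq:weights}
x=\sum_j f_j(x)\,y_j,\qquad f_j(x)\ge 0,\qquad \sum_j f_j(x)=1,
\end{equation}
where the $y_j$ are points of $C\cT_1$ and the $f_j$ are \emph{affine} functions.
If it holds on the numerical range of a tuple $X$, then $X$ may be substituted for $x$, and this exhibits $X$ as a compression of a diagonal tuple with entries $y_j$.
For (A), the weights are barycentric coordinates on line segments.
For a tight frame of unit vectors $v_1,\dots,v_r$ with sum zero, the identity is
\begin{equation}\label{eq:frame}
x=\sum_{j=1}^r\frac{1+\langle x,v_j\rangle}{r}\,(d\,v_j),\qquad \|x\|\le1 .
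\end{equation}

Let us compare this with the earlier proofs.
In \cite{DDSS}, part (A) is obtained by building a dilation from $d^2$ auxiliary matrices and verifying that it commutes.
The hypothesis is then moved to the first level by means of the minimal and maximal matrix convex sets, whose treatment there relies on the Weyl--von Neumann--Berg theorem.
The polytopes in (B) require a further argument about the action of stabilizers on faces \cite[Proposition 8.4]{DDSS}.
All three steps disappear here.
The dilation is diagonal from the outset, only first levels are ever used, and \eqref{eq:frame} replaces the study of faces.

The closest earlier argument is that of Fritz, Netzer and Thom \cite[Section 5]{FNT}, taken up by Passer, Shalit and Solel \cite[Section 3]{PSS}.
It places a simplex between $\cS_1$ and $C\cT_1$.
With known estimates for the approximation of convex bodies by simplices, it gives $C=d$ for centrally symmetric bodies.
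The rank one theorem is not obtained in this way, and \cite{PSS} quotes it from \cite{DDSS}.
In fact Theorem \ref{thm:rankone} below applies to the Euclidean ball and the $\ell^1$ ball of radius $d$, and for $d\ge2$ no simplex lies between these two sets \cite{PSS}.

The substitution itself is an old idea.
For the barycentric coordinates of a simplex, it underlies Mirman's theorem on numerical ranges contained in a triangle (see \cite{Nak}) and the extension to several variables in \cite{BFL}.
The isometry we use is Naimark's.
In the language of probabilistic theories, \eqref{eq:weights} describes a measure-and-prepare map, and weights like those in \eqref{eq:frame} are familiar there; see, for example, \cite{Weiss}.
What we add is the observation that, once more than $d+1$ weights are allowed, each hypothesis in (A) and (B) supplies them at once.
The example for (C) is essentially that of \cite{DDSS}, and we only shorten its verification.

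The note is arranged as follows.
Section \ref{sec:background} fixes notation.
Section \ref{sec:dilations} proves (A), the first half of (B), and (C).
Section \ref{sec:frames} proves the second half of (B).
These sections use no results from the literature.
Section \ref{sec:further} contains two by-products: the inclusion of \cite{DDSS} for polar polytopes, and the constant $d$ for a translate of any convex body, where \cite{PSS} has $d+2$.
We do not revisit the separate results of \cite{DDSS} on interpolation, minimality and the self-dual matrix ball.

\section{Matrix convex sets, numerical ranges and frames}\label{sec:background}

All tuples are $d$-tuples of bounded self-adjoint operators on a nonzero Hilbert space.
If $X_i=V^*N_iV$ for an isometry $V$ and all $i$, then $X$ is a \emph{compression} of $N$, and $N$ is a \emph{dilation} of $X$.

A \emph{matrix convex set} $\cS=\cup_n\cS_n$, with $\cS_n\subseteq(M_n)^d_{sa}$, is a set closed under direct sums and unital completely positive maps.
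Of these maps we need only compressions.
We do not assume that $\cS$ is closed, bounded, or contains $0$.
Real multiples of matrix convex sets are matrix convex.
A basic example is the \emph{free spectrahedron} of a tuple $A$, whose $n$th level is
\[
\cD_A(n)=\Big\{X\in(M_n)^d_{sa}:\sum_iA_i\otimes X_i\le I\Big\}.
\]

The \emph{numerical range} of a tuple $X$ is
\[
W(X)=\big\{(\langle X_1\xi,\xi\rangle,\dots,\langle X_d\xi,\xi\rangle):\|\xi\|=1\big\}\subseteq\bR^d .
\]
Its points are the one-dimensional compressions of $X$.
Hence, if $X\in\cS$, then $W(X)$ is a compact subset of $\cS_1$.
For an affine function $f(x)=c_0+\sum_ic_ix_i$ on $\bR^d$, we put $f(X)=c_0I+\sum_ic_iX_i$.

A \emph{tight frame} is a set $\Phi=\{v_1,\dots,v_r\}$ of nonzero vectors in $\bR^d$ such that $\sum_jv_jv_j^*=\sigma I_d$ for some $\sigma>0$.
Taking traces gives
\begin{equation}\label{eq:trace}
\sum_j\|v_j\|^2=\sigma d .
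\end{equation}
The frame is \emph{isometric} if its vectors have equal length.
A \emph{symmetry} of $\Phi$ is an orthogonal map that permutes it.
The frame is \emph{vertex reflexive} if, for each $v\in\Phi$, the common fixed vectors of the symmetries fixing $v$ are exactly the multiples of $v$.

\section{Dilations and inclusions}\label{sec:dilations}

\subsection{A diagonal dilation from affine weights}

\begin{lemma}\label{lem:weights}
Let $X$ be a tuple on $H$.
Suppose that affine functions $f_1,\dots,f_r$ and points $y_1,\dots,y_r\in\bR^d$ satisfy \eqref{eq:weights} for all $x\in W(X)$.
Then $X$ is a compression of the commuting tuple $N$ on $H^r$ given by
\[
N_i=(y_1)_iI\oplus\dots\oplus(y_r)_iI .
\]
If moreover $\dim H<\infty$ and all the $y_j$ lie in the first level of a matrix convex set $\cT$, then $N\in\cT$ and $X\in\cT$.
\end{lemma}

\begin{proof}
Let $\xi\in H$ be any unit vector, and let $x\in W(X)$ be the corresponding point.
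Then $\langle f_j(X)\xi,\xi\rangle=f_j(x)\ge0$.
So $f_j(X)\ge0$, and we may define $V:H\to H^r$ by $Vh=(f_j(X)^{1/2}h)_j$.
By \eqref{eq:weights},
\[
\|V\xi\|^2=\sum_jf_j(x)=1,\qquad
\langle N_iV\xi,V\xi\rangle=\sum_jf_j(x)(y_j)_i=x_i=\langle X_i\xi,\xi\rangle .
\]
Thus $V$ is an isometry and $V^*N_iV=X_i$.
The last assertion holds because $N$ is then a finite direct sum of copies of the points $y_j$.
\end{proof}

\subsection{The inclusion theorem}

\begin{theorem}\label{thm:rankone}
Let $I_d=\sum_{m=1}^k\beta_m\lambda^{(m)}$ be a convex combination of real rank one matrices.
Let $\cS$ and $\cT$ be matrix convex sets with $\lambda^{(m)}\cS_1\subseteq\cT_1$ for all $m$.
Then every $X\in\cS$ has a commuting dilation in $\cT$.
In particular, $\cS\subseteq\cT$.
\end{theorem}

\begin{proof}
The set $\lambda^{(m)}W(X)\subseteq\cT_1$ is a compact subset of a line, so it lies in the segment joining two of its own points $a_m$ and $b_m$.
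Position along a segment is an affine function.
Hence there is an affine function $g_m$ (take $g_m=0$ if $a_m=b_m$) such that, for $x\in W(X)$,
\[
\lambda^{(m)}x=(1-g_m(x))\,a_m+g_m(x)\,b_m,\qquad 0\le g_m(x)\le1 .
\]
Averaging over $m$ gives
\[
x=\sum_m\beta_m(1-g_m(x))\,a_m+\sum_m\beta_mg_m(x)\,b_m .
\]
This has the form \eqref{eq:weights}, and Lemma \ref{lem:weights} applies.
\end{proof}

Part (A) and the first half of (B) are special cases.

\begin{corollary}\label{cor:main}
Let $\cS$ and $\cT$ be matrix convex sets with $\cS_1\subseteq\cT_1$.
\begin{enumerate}
\item If $I_d$ is a convex combination of real rank one matrices $\lambda^{(m)}$ with $\lambda^{(m)}\cS_1\subseteq C\cS_1$, then every $X\in\cS$ has a commuting dilation in $C\cT$, and $\cS\subseteq C\cT$.
\item If $\cS_1$ is invariant under the projections $P_j=v_jv_j^*/\|v_j\|^2$ onto the vectors of a tight frame, then the same holds with $C=d$.
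\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem \ref{thm:rankone} to $\cS$ and $C\cT$.
For (2), apply (1) to $I_d=\sum_j\frac{\|v_j\|^2}{\sigma d}\,(dP_j)$, which is a convex combination by \eqref{eq:trace}.
\end{proof}

\begin{remark}
For a tuple $X$ on an arbitrary Hilbert space $H$, the proof of Theorem \ref{thm:rankone} works with the closure $\overline{W(X)}$ in place of $W(X)$.
It gives a commuting dilation whose joint spectrum consists of at most $2k$ points of $\bigcup_m\lambda^{(m)}\overline{W(X)}$.
This is the operator version \cite[Corollary 7.9]{DDSS}, with the added conclusion that the spectrum is finite.
The dilation acts on $H^{2k}$, whereas the construction in \cite{DDSS} uses $H^k$.
\end{remark}

\subsection{The constant $d$ cannot be lowered}

We turn to (C).
As in \cite{PSS}, we view the matrices of \cite[Lemma 7.23]{DDSS} as anticommuting unitaries, so that no induction is needed.
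Write $\ball$ for the closed Euclidean unit ball, which is invariant under every orthogonal projection.

\begin{proposition}\label{prop:sharp}
For every $d$ there are tuples $A$ and $B$ such that $\cD_A(1)=\ball\subseteq\cD_B(1)$, while $\cD_A\not\subseteq C\cD_B$ for $0<C<d$.
\end{proposition}

\begin{proof}
Let $A$ be a diagonal tuple on $\ell^2$ whose diagonal entries form a dense sequence in the unit sphere of $\bR^d$.
Then $X\in\cD_A$ if and only if $\sum_ix_iX_i\le I$ for all unit vectors $x$.
In particular $\cD_A(1)=\ball$.
Put
\[
B_i=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(i-1)}\otimes
\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_2^{\otimes(d-i)},\qquad 1\le i\le d .
\]
These real symmetric matrices anticommute and square to $I$, so $(\sum_ix_iB_i)^2=\|x\|^2I$.
It follows that $\ball\subseteq\cD_B(1)$ and that $B\in\cD_A$.
Since $B_i$ is real orthogonal, $B_i\otimes B_i$ fixes $\sum_le_l\otimes e_l$, where $(e_l)$ is the standard basis.
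So $d$ is an eigenvalue of $\sum_iB_i\otimes B_i$, and $B\in C\cD_B$ forces $C\ge d$.
\end{proof}

The conclusion persists if $\cD_B$ is replaced by the smallest matrix convex set containing $\ball$, since that set is contained in $\cD_B$.

\section{Polytopes generated by tight frames}\label{sec:frames}

For the second half of (B), we write down the weights directly.

\begin{theorem}\label{thm:balanced}
Let $w_1,\dots,w_r\in\bR^d$ and $p_1,\dots,p_r,C>0$ satisfy
\[
\sum_jp_j=1,\qquad \sum_jp_jw_j=0,\qquad C\sum_jp_jw_jw_j^*=I_d .
\]
Let $\cS$ and $\cT$ be matrix convex sets such that $w_j\in\cT_1$ and $\langle x,w_j\rangle\ge-1$ for all $j$ and all $x\in\cS_1$.
Then every $X\in\cS$ has a commuting dilation in $C\cT$, and $\cS\subseteq C\cT$.
\end{theorem}

\begin{proof}
The affine functions $f_j(x)=p_j(1+\langle x,w_j\rangle)$ are nonnegative on $\cS_1$.
The three identities give $\sum_jf_j(x)=1$ and $\sum_jf_j(x)\,Cw_j=x$.
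Apply Lemma \ref{lem:weights} with $y_j=Cw_j\in C\cT_1$.
\end{proof}

\begin{corollary}\label{cor:frames}
Let $\Phi=\{v_1,\dots,v_r\}$ be an isometric tight frame which has sum zero or is vertex reflexive.
If $\cS$ and $\cT$ are matrix convex sets with $\cS_1=\conv\Phi\subseteq\cT_1$, then $\cS\subseteq d\cT$.
\end{corollary}

\begin{proof}
If $d=1$, use Theorem \ref{thm:rankone} with $\lambda^{(1)}=I_1$.
Let $d\ge2$.
The sum $\sum_jv_j$ is fixed by every symmetry.
So in the vertex reflexive case it lies on every line $\bR v_j$, and it vanishes because these lines do not all coincide.
In either case, then, the sum is zero.
Rescale $\Phi$, $\cS$ and $\cT$ so that $\|v_j\|=1$.
Then $\cS_1\subseteq\ball$, and $\sigma=r/d$ by \eqref{eq:trace}.
Theorem \ref{thm:balanced} applies with $w_j=v_j$, $p_j=1/r$ and $C=d$.
\end{proof}

This completes the proof of (A), (B) and (C).

\section{Further inclusions}\label{sec:further}

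Two other choices of weights in Theorem \ref{thm:balanced} are worth recording.
Throughout, $\cS$ and $\cT$ are matrix convex sets.

\subsection{A polytope and its polar dual}

For $K\subseteq\bR^d$, let
\[
K'=\{x\in\bR^d:\langle x,y\rangle\le1\text{ for all }y\in K\}.
\]

\begin{corollary}
Let $v_1,\dots,v_r$ be a tight frame with constant $\sigma$, let $c_1,\dots,c_r>0$, and put $K=\conv\{\pm c_jv_j:1\le j\le r\}$ and $C=\sigma^{-1}\sum_jc_j^{-2}$.
If $\cS_1\subseteq K'$ and $K\subseteq\cT_1$, then $\cS\subseteq C\cT$.
\end{corollary}

\begin{proof}
In Theorem \ref{thm:balanced}, give each of the two points $\pm c_jv_j$ the weight $c_j^{-2}/(2\sigma C)$.
\end{proof}

The constant in \cite[Section 10.5]{DDSS} is $\sigma^{-1}\sum_jc_j/\min_lc_l^3$.
It agrees with ours when the $c_j$ are all equal, and is larger otherwise.

\subsection{Convex bodies without symmetry}

Let $K\subseteq\bR^d$ be a convex body, that is, a compact convex set with nonempty interior.
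We use John's theorem \cite{John} in the following form (see also \cite{Henk}).
There is a unique ellipsoid of least volume containing $K$, called its L\"owner ellipsoid.
If this ellipsoid is $\ball$, then there are unit vectors $w_1,\dots,w_r\in K$ and numbers $c_j>0$ with $\sum_jc_jw_j=0$ and $\sum_jc_jw_jw_j^*=I_d$.

\begin{corollary}\label{cor:john}
Let $K\subseteq\bR^d$ be a convex body whose L\"owner ellipsoid $E$ is centred at $0$.
If $\cS_1\subseteq E$ and $K\subseteq\cT_1$, then $\cS\subseteq d\cT$.
\end{corollary}

\begin{proof}
An invertible linear change of the variables preserves matrix convexity and commutes with scaling, so we may assume that $E=\ball$.
Taking traces in John's identity gives $\sum_jc_j=d$.
Apply Theorem \ref{thm:balanced} with $p_j=c_j/d$ and $C=d$.
\end{proof}

Let $\Wmin(K)$ and $\Wmax(K)$ be the smallest and largest matrix convex sets with first level $K$.
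When $E$ is centred at $0$, the corollary gives
\begin{equation}\label{eq:john}
\Wmax(K)\subseteq d\,\Wmin(K).
\end{equation}
By uniqueness, every linear symmetry of $K$ fixes the centre of $E$.
So \eqref{eq:john} holds whenever these symmetries have no common fixed point other than $0$.
This includes the case $K=-K$ treated in \cite{FNT,PSS}.
Moreover, every convex body satisfies \eqref{eq:john} after a translation.
In the notation of \cite{PSS}, this lowers the general bound $\mathring\theta(K)\le d+2$ to $\mathring\theta(K)\le d$, and it is shown there that the ball attains the value $d$.
We have not found this bound for general $K$ in the literature.

\end{document}
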